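\documentclass[preprint,prd,nofootinbib,tightenlines,amsmath,amssymb]{revtex4}

\newcommand{\CM}{{\cal M}}
\newcommand{\Pm}{\langle P_2\rangle}
\newcommand{\Imag}{{\rm Im}\,}
\newcommand{\Real}{{\rm Re}\,}

\begin{document}

\title{Discriminating between technicolor with an arbitrary spectrum and a warped
extra dimension via the $pp\to ZZ$ channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a Kaluza-Klein graviton produced by gluon fusion can be told apart from
technicolor (TC) in $pp\to ZZ$ without assuming that the observed peak is an isolated
spin-2 state. The helicity argument used so far is not enough for this, because interfering
partial waves can imitate the $\sin^4\theta$ law of the graviton. Unitarity and causality
together forbid the imitation. For longitudinal vector boson scattering with custodial
symmetry we derive a lower bound on the moment $\langle P_2(\cos\theta)\rangle$ which allows
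any number of overlapping resonances of any spin, any continuum and any inelasticity.
For a narrow peak it reads $\Pm\geq0$ without isospin-2 states. With them it reads
$\Pm\geq-1/40$, if the $WW$ luminosity is at most three times the $ZZ$ one. The graviton
gives $-2/7$. We characterize the best possible constant, bound the finite-width
corrections, and construct a single test that rejects this whole class of TC models.
\end{abstract}

\maketitle

\section{Introduction}

New strong or gravitational dynamics at the TeV scale would show itself most plainly as a
peak in a diboson mass spectrum. The position and width of such a peak would say little about
its origin, since most models have enough parameters to fit both. One would have to turn to
the angular distribution.

Imagine, then, that a peak is found in $pp\to ZZ\to$ four charged leptons and that the $Z$
bosons are longitudinal. Can we decide what produced it? One candidate is the first
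Kaluza-Klein (KK) graviton of the Randall-Sundrum (RS) model \cite{RS} with the Standard Model
(SM) fields in the bulk, which is made mainly by gluon fusion \cite{ADPS}. Another is a bound
state of technicolor (TC) \cite{Weinberg,Susskind}, which is made by longitudinal vector boson
fusion (VBF) if its constituents carry no color.

Antipin and Tuominen \cite{AT} pointed out that the two mechanisms populate different
helicities. The polar angle of the $Z$ then follows $\sin^4\theta$ for the graviton and
$(1-3\cos^2\theta)^2$ for the TC tensor. They took the spin as known and the tensor as
dominant, and worked out three benchmark TC models. Since then the complete angular analysis
of a single resonance has been developed \cite{Gao,DeRujula,Bolognesi}, and jet correlations
\cite{HLM} and QCD corrections \cite{FRZ,Das} have been computed. Unitarized models of scalar
and tensor resonances with isospin 0 or 2 have been simulated \cite{AKR,KORS}. It has also been
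shown that a graviton and a composite tensor couple through the same leading operators
\cite{Fok}.

All of these studies treat specified resonances. A strongly coupled spectrum, however, cannot
be calculated reliably, and one peak may hide several interfering states. Unresolved
scalar-tensor pairs and isospin-2 tensors have in fact been invoked to interpret LHC excesses
\cite{LYR}. Rejecting an isolated tensor is therefore not the same as rejecting TC.

In this paper we drop all assumptions about the spectrum. We prove a lower bound on the second
Legendre moment of the angular distribution, Eq.~(\ref{main}), in which the TC sector enters
only through the line shape of the peak and the size of its amplitudes at complex energy. For
a narrow peak the bound reduces to a constant close to zero, Eq.~(\ref{narrow}), and this
constant is optimal under our assumptions. The graviton lies well below it.

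Two old ideas go into the proof. The first is that the absorptive contribution to an elastic
cross section has non-negative Legendre coefficients \cite{CM,Mahoux}. This says nothing about
the dispersive contribution, which is measured along with it. The second, from nuclear reaction
theory, is that an energy average of a causal amplitude equals its value at a complex energy
\cite{FW}. We use the second to extend the first to the full cross section. We also treat
$W^+W^-\to ZZ$, which is not elastic and has no positivity property of its own. To our knowledge
the resulting inequalities are new.

Section II explains why helicity alone does not separate the models. Section III derives the TC
bound, and section IV gives the RS prediction. Section V compares the two and constructs the
statistical test. We conclude in section VI. The Appendix contains the matrix estimates.

\section{Angular analysis}
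\label{angular}

Let $s$ be the squared $ZZ$ mass and $c=\cos\theta$, where $\theta$ is the angle between a $Z$
and the collision axis in the $ZZ$ rest frame. As in Ref.~\cite{AT}, we neglect the transverse
momentum of the pair and the $W$ and $Z$ masses. A spin-2 state with $J_z=m$ that decays to
$Z_LZ_L$ gives a distribution proportional to $[d^{(2)}_{m0}(\theta)]^2$. The normalized
densities, and their moments of $P_2(c)=(3c^2-1)/2$, are
\begin{align}
m=\pm2:&\quad g(c)=\tfrac{15}{16}(1-c^2)^2, & \Pm&=-\tfrac27, \label{g}\\
m=0:&\quad \tfrac58(1-3c^2)^2, & \Pm&=+\tfrac27. \label{m0}
\end{align}

Longitudinal VBF always has $m=0$, but it need not have a single spin. Its amplitude is
proportional to $\sum_J(2J+1)a_J(s)P_J(c)$. If only $a_0$ and $a_2$ are present and
$a_0=-5a_2$, this sum equals $-\frac{15}{2}a_2\sin^2\theta$. The graviton distribution is then
reproduced \emph{exactly}.

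This example violates unitarity, which requires $\Imag a_J\geq|a_J|^2$. But unitarity alone
does not close the loophole. For any small real function $h(s)$, the waves
\begin{equation}
a_2=\frac{h}{1-ih},\qquad a_0=\frac{-5h}{1+5ih}
\label{fake}
\end{equation}
are exactly unitary and give $|a_0+5a_2P_2|^2=\frac{225}{4}h^2\sin^4\theta+O(h^4)$. With
$h\propto[(s-M^2)^2+M^2\Gamma^2]^{-1/2}$ they also give a Breit-Wigner peak. What is wrong with
them is a branch point at $s=M^2+iM\Gamma$, which causality forbids. We will therefore need
both principles.

It is convenient to use the orthonormal functions $p_J=\sqrt{(2J+1)/2}\,P_J$. Only even $J$
occurs for two identical bosons. Multiplication by $P_2$ is then a tridiagonal matrix,
\begin{equation}
\int_{-1}^1dc\;p_J\,P_2\,p_{J'}=(D+O)_{JJ'},
\end{equation}
where $D$ is diagonal and $O$ connects $J$ with $J\pm2$. All entries of $D$ and $O$ are
non-negative. For real $\zeta$, let $-\beta(\zeta)$ be the bottom of the spectrum of
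$D+\zeta O$. We show in the Appendix that $\beta$ is even in $\zeta$ and that
\begin{gather}
\frac{1-3z}{4}\;\leq\; D+\zeta O\;\leq\;\frac{1+3z}{4},\qquad z=\max(1,|\zeta|),
\label{spec}\\
\sqrt{\frac1{49}+\frac{\zeta^2}{5}}-\frac17\;\leq\;\beta(\zeta)\;\leq\;\frac{7}{10}\,\zeta^2 .
\label{beta}
\end{gather}
Inequalities between matrices are meant in the sense of quadratic forms.

\section{Technicolor models}

We do not specify a gauge group or a fermion representation. By a TC model we mean any strongly
interacting symmetry breaking sector with the following properties near the peak, $s\approx M^2$.
\begin{itemize}
\item[(i)] The signal comes from $V_LV_L\to Z_LZ_L$. It is described by the effective vector
boson approximation \cite{Dawson}, with $V_L=W_L,Z_L$ replaced by Goldstone bosons \cite{CG}.
\item[(ii)] The Goldstone amplitudes conserve the custodial isospin $I$.
\item[(iii)] They are unitary. We use only $\Imag a^I_J(s)\geq0$ for physical $s$.
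\item[(iv)] They are causal. As square-integrable functions of $c$, they are analytic in $s$
in the half-disk $|s-M^2|<R$, $\Imag s>0$, and continuous up to its boundary. Here $R<M^2$.
\end{itemize}
The first two are the working assumptions of Ref.~\cite{AT}. The analyticity in (iv) is that of
the Mandelstam representation \cite{Mandelstam}: for $\Imag s>0$ and $|c|<1$, both $t$ and $u$
have negative imaginary parts, so no cut is met. A light composite Higgs, additional
technipions and arbitrary inelastic channels are all allowed.

\subsection{Scattering of longitudinal vector bosons}

Only $I=0$ and $I=2$ contribute. With $T^I=32\pi\sum_J(2J+1)a^I_JP_J(c)$, the amplitudes for
$W_L^+W_L^-\to Z_LZ_L$ and $Z_LZ_L\to Z_LZ_L$ are
\begin{equation}
\CM_W=\tfrac13\,(T^0-T^2),\qquad \CM_Z=\tfrac13\,(T^0+2T^2).
\end{equation}
Let $L_W$ and $L_Z$ be the two luminosities per unit $s$, and let $r=L_W/L_Z$. Since
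\begin{equation}
r|T^0-T^2|^2+|T^0+2T^2|^2=(r+1)|T^0|^2+(r+4)|T^2|^2-2(r-2)\Real T^0T^{2*},
\end{equation}
the proton-level cross section is
\begin{gather}
\frac{d\sigma}{ds\,dc}=\frac{L_W|\CM_W|^2+L_Z|\CM_Z|^2}{64\pi s}
=\frac{32\pi}{9}\frac{L_Z}{s}\,F(s,c),\\
F=|X|^2+|Y|^2-2\eta\,\Real XY^*,\qquad \eta=\frac{r-2}{\sqrt{(r+1)(r+4)}} .
\label{F}
\end{gather}
Here $|\eta|<1$, $X=\sum_Jx_Jp_J$ and $Y=\sum_Jy_Jp_J$, with
\begin{equation}
x_J=\sqrt{(r+1)(2J+1)}\;a^0_J,\qquad y_J=\sqrt{(r+4)(2J+1)}\;a^2_J .
\end{equation}
Thus $F$ is the measured distribution divided by a known function of $s$. We take $r$ to be
constant across the peak. If it varies by a fraction $\delta$, then $F$ changes by at most the
same fraction at every point.

The value of $r$ follows from the quark couplings. The probability to emit a longitudinal boson
is proportional to $g_V^2+g_A^2$. For a quark of charge $Q_q$, the ratio of $Z$ to $W$ emission
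is therefore
\begin{equation}
z_q=\frac{1+(1-4|Q_q|\sin^2\theta_W)^2}{4\cos^2\theta_W},\qquad z_u=0.373,\quad z_d=0.481,
\end{equation}
for $\sin^2\theta_W=0.23$. Every parton pair that supplies $W^+W^-$ also supplies $ZZ$, with
relative weight at least $z_u^2$. Hence $r\leq1/z_u^2<7.2$ for \emph{any} parton densities. For
$u$ and $d$ quarks with densities in a fixed ratio $n_u:n_d$, one finds
\begin{equation}
r=\frac{2n_un_d}{(z_un_u+z_dn_d)^2}\leq\frac1{2z_uz_d}<2.8 .
\end{equation}
We keep $r$ general and quote numbers for $r\leq3$, where $\eta\leq1/\sqrt{28}$. The
interference of the two isospins thus nearly cancels between $WW$ and $ZZ$ fusion.

Collect all $x_J$ and $y_J$ into one column $w(s)$. Let $\tau$ be the matrix that exchanges $x$
and $y$, and put $E=1-\eta\tau>0$. Then, for any constant $b$,
\begin{equation}
N(s)\equiv\int dc\,F=w^\dagger Ew,\qquad
\int dc\,(P_2+b)F=w^\dagger Qw,\qquad Q=E\,(D+O+b).
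\label{forms}
\end{equation}
The matrices $E$ and $\tau$ act on isospin, while $D$ and $O$ act on $J$. We call $N(s)$ the
line shape. For complex $s$ it is defined by $N=w^\dagger Ew$.

\subsection{Unitarity and causality}

Write $\nu=s-M^2$. The boundary of the half-disk consists of the physical interval
${\cal I}=[-R,R]$ and an arc $\Sigma$. Choose a point $\nu_0=i\Delta$ with $0<\Delta<R$, and
let $d\omega$ be its harmonic measure \cite{Ransford}. This is the probability measure on the
boundary for which $\oint\phi\,d\omega=\phi(\nu_0)$ whenever $\phi$ is harmonic inside and
continuous up to the boundary. The method of images gives $d\omega=K(\nu)\,d\nu$ on ${\cal I}$,
with
\begin{equation}
K(\nu)=\frac1\pi\left[\frac{\Delta}{\nu^2+\Delta^2}-\frac{\Delta R^2}{R^4+\Delta^2\nu^2}\right]
=\frac{\Delta(R^2-\Delta^2)(R^2-\nu^2)}{\pi(\nu^2+\Delta^2)(R^4+\Delta^2\nu^2)} .
\label{K}
\end{equation}
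The arc carries the remaining weight, $\omega_\Sigma=(4/\pi)\arctan(\Delta/R)$. For
$\Delta\ll R$, $K$ is simply a Lorentzian mass window of half-width $\Delta$.

From here on we write $w=u+iv$ with $u$ and $v$ real, and a subscript $0$ on $u$, $v$ or $N$
denotes the value at $\nu_0$. Because $Q$ is real and symmetric,
\begin{equation}
w^\dagger Qw=u^TQu+v^TQv,\qquad \Real(w^TQw)=u^TQu-v^TQv .
\end{equation}
By (iv), both $w$ and $w^TQw$ are analytic. Therefore
\begin{equation}
\oint v\,d\omega=v_0,\qquad \oint(u^TQu-v^TQv)\,d\omega=u_0^TQu_0-v_0^TQv_0 .
\label{mean}
\end{equation}
The second relation lets us trade the dispersive part for the absorptive one:
\begin{equation}
\int_{\cal I}w^\dagger Qw\,d\omega=2\int_{\cal I}v^TQv\,d\omega+u_0^TQu_0-v_0^TQv_0
-\int_\Sigma(u^TQu-v^TQv)\,d\omega .
\label{trade}
\end{equation}

Now suppose that
\begin{equation}
Q=S+C,
\label{split}
\end{equation}
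where $S$ is positive semidefinite and $C$ has non-negative entries. By (iii), every component
of $v$ is non-negative on ${\cal I}$, so $v^TCv\geq0$ there. Also
$\oint(v-v_0)^TS(v-v_0)\,d\omega\geq0$. With the first relation in Eq.~(\ref{mean}), these two
facts give
\begin{equation}
\int_{\cal I}v^TQv\,d\omega\;\geq\;\int_{\cal I}v^TSv\,d\omega
\;\geq\; v_0^TSv_0-\int_\Sigma v^TSv\,d\omega .
\end{equation}
Inserting this in Eq.~(\ref{trade}) and defining $\tilde Q=2S-Q$, we obtain
\begin{equation}
\int_{\cal I}w^\dagger Qw\,d\omega\;\geq\;u_0^TQu_0+v_0^T\tilde Qv_0
-\int_\Sigma(u^TQu+v^T\tilde Qv)\,d\omega .
\label{general}
\end{equation}

We need one more consequence of analyticity. Apply Jensen's inequality for analytic functions
\cite{Ransford} to $w(\nu_0)^\dagger E\,w(\nu)$, and bound the modulus of this function by
$\sqrt{N_0N}$. The result is
\begin{equation}
N_0\;\leq\;G\equiv\exp\oint\ln N\,d\omega .
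\label{G}
\end{equation}
The same holds for any analytic vector in place of $w$, and for any interior point.

\subsection{Lower bound on the angular moment}
\label{bound}

It remains to find splittings of the form (\ref{split}). We take
\begin{equation}
S=E\,(D+b)+Z\,O,\qquad C=(E-Z)\,O,
\end{equation}
where $Z$ is a combination of $1$ and $\tau$. Denote its eigenvalues on the subspaces
$\tau=\pm1$ by $(1\mp\eta)\zeta_\pm$. On these subspaces
\begin{equation}
S=(1\mp\eta)\,[D+\zeta_\pm O+b],\qquad \tilde Q=(1\mp\eta)\,[D+(2\zeta_\pm-1)O+b].
\end{equation}
So $S$ is positive semidefinite as soon as $b\geq\beta(\zeta_\pm)$. By Eq.~(\ref{spec}), both
$Q$ and $\tilde Q$ lie between $(b-k)E$ and $(b+k+\frac12)E$, where
\begin{equation}
k=\tfrac14\left[3\max(1,|2\zeta_+-1|,|2\zeta_--1|)-1\right].
\end{equation}
Three choices are useful.

{\bf Case A}, $\eta\leq0$: Take $Z=0$. The entries of $E$ are non-negative, and hence so are
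those of $C$. Here $\zeta_\pm=0$, so we may take $b=0$, and $k=1/2$. This case also covers any
$r$ when the $I=2$ amplitude is absent, since $\eta$ then drops out of Eq.~(\ref{F}).

{\bf Case B}, $\eta>0$: Take $Z=\eta^2-\eta\tau$. Then $C=(1-\eta^2)O$ and $\zeta_\pm=\mp\eta$.
We may take $b=\beta(\eta)$, and $k=(1+3\eta)/2$. For $r\leq3$, Eq.~(\ref{beta}) allows
$b=1/40$.

{\bf Case C}, $\eta>0$: Take $Z=\eta-\eta\tau$. Then $C=(1-\eta)O$, $\zeta_+=0$ and
$\zeta_-=2\eta/(1+\eta)$. We may take $b=\beta(\zeta_-)$, and $k=1/2$. For $r\leq3$,
Eq.~(\ref{beta}) allows $b=1/14$. This choice is better than B for broad peaks.

In every case $b\leq k$. Define the arithmetic mean of the line shape, the arc term and the
windowed moment by
\begin{equation}
A=\int_{\cal I}KN\,d\nu,\qquad A'=\int_\Sigma N\,d\omega,\qquad
\Pm_K=\frac1A\int_{\cal I}d\nu\,K\int dc\,P_2F .
\end{equation}
Since $u^TEu+v^TEv=N$, Eq.~(\ref{general}) becomes
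\begin{equation}
(\Pm_K+b)\,A\;\geq\;-(k-b)\,N_0-(k+b+\tfrac12)\,A' .
\label{premain}
\end{equation}
Together with Eq.~(\ref{G}), this is our main inequality:
\begin{equation}
\boxed{\;\Pm_K\;\geq\;-b-(k-b)\,\frac GA-\left(k+b+\tfrac12\right)\frac{A'}{A}\;}
\label{main}
\end{equation}
It holds for every model obeying (i)--(iv) and every $\Delta$. No partial wave has been
dropped, and no form has been assumed for any of them.

The inequality is simplest when $w$ is bounded and analytic in the whole upper half-plane, with
$v\geq0$ on the whole real axis. The usual description of a resonance region is of this kind.
There each of finitely many waves is a diagonal element of ${\cal K}(1-i{\cal K})^{-1}$, with a
multichannel matrix ${\cal K}={\cal K}_0+\sum_ng_ng_n^T/(m_n^2-s)$, real couplings $g_n$ and a
real symmetric constant ${\cal K}_0$. The derivation then applies with $R=\infty$ and no arc.
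Case A gives
\begin{equation}
\Pm_K\;\geq\;-\frac12\,\frac GA ,
\label{half}
\end{equation}
where $G$ and $A$ are the geometric and arithmetic means of the observed line shape. Their
ratio is one for a flat spectrum and small for a sharp peak.

For isoscalar amplitudes the coefficient $1/2$ in Eq.~(\ref{half}) cannot be lowered at any
value of $G/A$. To see this, let
\begin{equation}
\chi(\nu)=-\frac{\gamma}{\nu+i\gamma},\qquad\gamma=M\Gamma ,
\end{equation}
and take a scalar resonance $x_0=\chi$. Add a constant continuum $x_J=\epsilon\psi_J$, where
$\psi$ is a real unit vector with finitely many components, all with $J\geq4$. Unitarizing this
continuum as in Eq.~(\ref{fake}) changes it only at order $\epsilon^2$. Then
\begin{equation}
A\simeq\epsilon^2+\frac{\gamma}{\gamma+\Delta},\qquad
G\simeq\epsilon^2\left[\frac{\Delta+\gamma\sqrt{1+\epsilon^{-2}}}{\Delta+\gamma}\right]^2 .
\end{equation}
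Let $\epsilon\to0$ with $\gamma/\Delta=\kappa\epsilon^2$. Then $G/A\to1/(1+\kappa)$ and
$\Pm_K\to\psi^T(D+O)\psi/(1+\kappa)$. For a long vector $\psi$ of alternating sign, the
numerator approaches $-1/2$ (see the Appendix).

\subsection{Narrow peaks}
\label{narrowsec}

At finite $R$, Eq.~(\ref{main}) involves the amplitude on the arc, which is not measured. We
now show that for a narrow peak only the logarithm of a bound on it matters.

Suppose (iv) holds in a half-disk of radius $R_0$, with $N\leq N_{\max}$ on its arc. Suppose
also that the line shape lies under a Breit-Wigner envelope,
\begin{equation}
N\leq\frac{H\gamma^2}{\nu^2+\gamma^2}\qquad\text{for } -R_0\leq\nu\leq R_0 .
\label{envelope}
\end{equation}
The structure under the envelope is arbitrary. Let ${\cal N}=\int N\,d\nu$ be the yield in this
interval and $\Pm={\cal N}^{-1}\int d\nu\,dc\,P_2F$ the ordinary, unweighted moment. Define
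\begin{equation}
\Lambda=\max\left\{1,\;\ln\frac{N_{\max}(R_0+\gamma)^2}{H\gamma^2}\right\}.
\end{equation}

Seen from an interior point $\nu$, the arc of radius $R_0$ has harmonic measure
\begin{equation}
\frac2\pi\arg\frac{R_0+\nu}{R_0-\nu}\leq\frac{4|\nu|}{\pi R_0}.
\end{equation}
Applying Eq.~(\ref{G}) to the analytic vector $(\nu+i\gamma)w$ therefore gives
\begin{equation}
|\nu+i\gamma|^2N(\nu)\leq H\gamma^2\exp\frac{4\Lambda|\nu|}{\pi R_0}.
\end{equation}
We now use Eq.~(\ref{premain}) in the smaller half-disk with $R=\pi R_0/(4\Lambda)$ and
$\Delta=R/2$. There $N\leq eH\gamma^2/|\nu|^2$ and $\omega_\Sigma<0.6$. Hence
$N_0\leq4eH\gamma^2/R^2$ and $A'\leq0.6\,eH\gamma^2/R^2$. Since $k\leq2$ and $b\geq0$,
\begin{equation}
\int_{\cal I}d\nu\,K\int dc\,(P_2+b)F\;\geq\;-26\,\frac{H\gamma^2}{R^2}.
\label{step}
\end{equation}

To remove the weight, set $K=0$ outside ${\cal I}$. Equation~(\ref{K}) gives $K(0)=3/(2\pi R)$
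and
\begin{equation}
0\leq1-\frac{K(\nu)}{K(0)}\leq\frac43\,\frac{\nu^2}{\nu^2+\Delta^2}.
\end{equation}
With Eq.~(\ref{envelope}) this implies $\int[1-K/K(0)]N\,d\nu\leq8\pi H\gamma^2/(3R)$. Divide
Eq.~(\ref{step}) by $K(0)$, and use $P_2+b\geq-1/2$ in the remainder. We find
$(\Pm+b){\cal N}\geq-(56\pi/3)H\gamma^2/R$. Cases A and B then give
\begin{equation}
\Pm\;\geq\;-b_*-75\,\Lambda\,\frac{\gamma}{R_0}\,\frac{H\gamma}{\cal N},\qquad
b_*=\begin{cases}0,&r\leq2\ \text{or no } I=2,\\ \beta(\eta),&\text{otherwise.}\end{cases}
\label{narrow}
\end{equation}

A Breit-Wigner peak has $H\gamma/{\cal N}\simeq1/\pi$. For $R_0\sim M^2$ the correction is thus
of order $(\Gamma/M)\ln(M/\Gamma)$, even if $N_{\max}/H$ grows as a power of $M/\Gamma$. We call
the limit in which it vanishes the narrow-peak limit. The factor 75 is generous, and at finite
width one should use Eq.~(\ref{main}) directly. The same argument applies to any other bounded
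matrix $Q$ of the form (\ref{split}), with a different numerical factor. In the narrow-peak
limit ${\cal N}^{-1}\int w^\dagger Qw\,d\nu$ is therefore non-negative for every such $Q$.

The constant $b_*$ is the best possible under (i)--(iv). When $b_*=0$, a single scalar attains
it. For $\eta>0$, choose a unit vector $\psi$ with finitely many components for which
$\psi^T(D-\eta O)\psi$ is arbitrarily close to $-\beta(\eta)$. We may take $\psi_J\geq0$,
because replacing each component by its modulus does not increase this form. Now take
degenerate resonances of alternating isospin,
\begin{equation}
x_J=\epsilon\psi_J\chi\quad(J=0,4,8,\ldots),\qquad
y_J=\epsilon\psi_J\chi\quad(J=2,6,10,\ldots),
\end{equation}
with all other components zero. They are causal, and they satisfy $\Imag a\geq|a|^2$ for small
$\epsilon>0$. Equation~(\ref{forms}) gives $\Pm=\psi^T(D-\eta O)\psi$, as required. For $r=3$,
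Eq.~(\ref{beta}) locates the optimum in the range $0.023<b_*\leq0.025$.

\section{RS model}

In the bulk RS model the KK graviton is localized near the infrared brane. It couples strongly
to the Higgs sector, and hence to $Z_LZ_L$. Its coupling to gluons is volume suppressed, and
its coupling to light quarks is negligible. For $M\gg M_Z$, the only non-negligible
gluon-fusion amplitudes are \cite{ADPS,AT}
\begin{equation}
\CM_{+-00}=\CM_{-+00}\;\propto\;\frac{s^2\sin^2\theta}{s-M^2+iM\Gamma}.
\end{equation}
The angular density is $g(c)$ of Eq.~(\ref{g}) at every $s$. Therefore $\Pm_K=-2/7$ for any
mass window, whatever the mass, width and couplings. There is no conflict with
Eq.~(\ref{main}), since $gg\to Z_LZ_L$ is not Goldstone scattering.

The graviton is also produced by VBF, which adds incoherently and follows Eq.~(\ref{m0}). If
this accounts for a fraction $\phi$ of the events, then
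\begin{equation}
\Pm_{\rm RS}=-\tfrac27\,(1-2\phi).
\end{equation}
For masses of 1.5--2 TeV, $\phi$ is of order $0.1$ \cite{ADPS,AT}. The moment stays below
$-1/40$ as long as $\phi<0.45$. We set $\phi=0$ in what follows.

\section{Results}

We now compare the two classes of models. All numbers below are evaluations of closed
formulas. No event simulation is involved.

\subsection{SM background and acceptance}

The leading irreducible background is $q\bar q\to ZZ$. At lowest order it interferes with
neither signal, so it can be subtracted from $F$. A cut on the lepton angles in the $Z$ rest
frames, which reduces this mostly transverse background \cite{AT}, does not change the shape of
a $Z_LZ_L$ signal.

A cut $|c|<c_0$ needs more care, because our bounds refer to the full angular range. If the
contributing spins do not exceed some $J_{\max}$, the signal density $f(c)$ is an even
polynomial of degree at most $2J_{\max}$. Expanding it in $P_L(c/c_0)$ gives
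\begin{gather}
\int_{-1}^1dc\,(P_2+b)f=\int_{-c_0}^{c_0}dc\,Wf,\\
W(c)=\sum_{L=0,2,\ldots}^{2J_{\max}}\frac{2L+1}{2c_0}\,P_L\!\left(\frac c{c_0}\right)
\int_{-1}^1dc'\,[P_2(c')+b]\,P_L\!\left(\frac{c'}{c_0}\right).
\label{W}
\end{gather}
The bounds can then be tested inside the acceptance, at the price of a larger variance. Without
a limit on the spin, the forward region has to be measured.

\subsection{Angular moments: TC vs RS}

Table~\ref{moments} collects the narrow-peak results. The isolated tensor of Ref.~\cite{AT} is
one member of the TC class, and it is far from the hardest one to reject. Even the hardest one
is separated from the graviton, for any parton densities.

\begin{table}[htb]
\caption{The moment $\Pm$ in the narrow-peak limit.}
\label{moments}
\begin{tabular}{|l|c|}
\hline
Origin of the peak & $\Pm$\\
\hline
RS graviton, gluon fusion & $-2/7\simeq-0.286$\\
\hline
TC, isolated tensor \cite{AT} & $+2/7$\\
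TC, any spectrum, no $I=2$ or $r\leq2$ & $\geq0$\\
TC, any spectrum, $r\leq3$ & $\geq-1/40$\\
TC, any spectrum, any parton densities ($r<7.2$) & $\geq-0.21$\\
\hline
\end{tabular}
\end{table}

For finite widths and $r\leq3$ we use Eq.~(\ref{main}) with $b=1/14$ and $k=1/2$. This is
allowed by case C for $r>2$ and by case A for $r\leq2$. A TC model can then reach the graviton
value $-2/7$ only if
\begin{equation}
A\;\leq\;2G+5A' .
\label{criterion}
\end{equation}
As an illustration, let the line shape be $N=H\gamma^2/(\nu^2+\gamma^2)$. In the half-plane
description $A'=0$ and $A/G=1+\Delta/\gamma$. Condition~(\ref{criterion}) then fails for every
$\Delta>\gamma$, whatever the width.

At finite $R$, suppose that $N\leq\lambda H\gamma^2/|\nu+i\gamma|^2$ on the arc. Then
\begin{equation}
\frac AH\geq\frac{\gamma}{\gamma+\Delta}-\frac{\gamma\Delta}{\gamma\Delta+R^2},\qquad
\frac GH\leq\frac{\lambda^{\omega_\Sigma}\gamma^2}{(\gamma+\Delta)^2},\qquad
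\frac{A'}H\leq\frac{\lambda\,\omega_\Sigma\gamma^2}{R^2+\gamma^2}.
\end{equation}
The first inequality follows by extending the integral over the whole real line, since the
expression (\ref{K}) is negative for $|\nu|>R$. The second holds because $\ln|\nu+i\gamma|$ is
harmonic. Table~\ref{widths} shows how large $\lambda$ must be before
Eq.~(\ref{criterion}) can hold. The separation is robust for widths of a few percent. At the
value $\Gamma/M=0.1$ used in Ref.~\cite{AT}, it requires that the amplitude on the arc not be
much larger than the Breit-Wigner one.

\begin{table}[htb]
\caption{Enhancement $\lambda$ on the arc that is necessary, though not sufficient, for a TC
model with $r\leq3$ to reach $\Pm_K=-2/7$. We take $R=0.9M^2$ and $\Delta=0.3M^2$.}
\label{widths}
\begin{tabular}{|c|c|c|c|}
\hline
$\Gamma/M$ & 0.10 & 0.05 & 0.02\\
\hline
$\lambda$ & $>1.9$ & $>6$ & $>25$\\
\hline
\end{tabular}
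\end{table}

\subsection{Number of events}

Finally, we turn the bound into a test that needs no scan over TC parameters. We work in the
narrow-peak limit, where every TC density obeys $\Pm\geq-b$. Consider first $n$ signal events
with full acceptance and no background, and form
\begin{equation}
{\cal E}=\prod_{i=1}^n\frac{3\sin^2\theta_i}{2(1+b)} .
\label{evalue}
\end{equation}
Since $\frac32\sin^2\theta=1-P_2$, each factor has mean at most one in every TC model. By
Markov's inequality, rejecting TC when ${\cal E}\geq1/\alpha$ has error probability at most
$\alpha$, for all these models and every $n$. Statistics of this type are known as e-values
\cite{GHK}.

For the graviton we differentiate
$\int_{-1}^1(1-c^2)^a\,dc=\sqrt\pi\,\Gamma(a+1)/\Gamma(a+\frac32)$ at $a=2$, which gives
$\langle\ln\sin^2\theta\rangle=2\ln2-47/30$. The mean of $\ln{\cal E}$ per event is then
\begin{equation}
d=\ln6-\frac{47}{30}-\ln(1+b)=\begin{cases}0.225,&b=0,\\0.200,&b=1/40.\end{cases}
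\end{equation}
By the law of large numbers, a graviton sample passes the threshold $\alpha=e^{-nd'}$ with
probability tending to one, for every $d'<d$. For $b=1/40$, the mean of $\ln{\cal E}$ reaches
the one-sided $3\sigma$ threshold, $\alpha=1.35\times10^{-3}$, at about 33 signal events.

No test based on the angles $\theta_i$ can do much better. The TC class contains a single
scalar, with $f=1/2$. Stein's lemma \cite{CT} limits the error exponent of any test with
non-vanishing power to the relative entropy
\begin{equation}
\int dc\;g\ln(2g)=\ln30-\frac{47}{15}=0.268 .
\label{stein}
\end{equation}
This limit is attained against all isoscalar spectra with $J\leq2$. For these, taking $Q=O$ in
section~\ref{narrowsec} shows that the integrated $S$-$D$ interference is non-negative. If $q$
is the $D$-wave fraction, then $\Pm\geq\frac27q$ and $\langle P_4\rangle=\frac27q$. Hence
\begin{equation}
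2g=\tfrac{15}{8}\sin^4\theta=1-\tfrac{10}{7}P_2+\tfrac37P_4
\end{equation}
has mean at most one. Using it as the factor in Eq.~(\ref{evalue}) gives the exponent
(\ref{stein}).

With a known background density $n_B(c)$ and Poisson statistics, we use instead
\begin{equation}
{\cal E}=\exp\left[\mu\int dc\,n_BW\right]\prod_i\,[1-\mu W(c_i)],\qquad
0<\mu\leq\frac1{\max W}.
\end{equation}
Here $W=P_2+b$, or Eq.~(\ref{W}) if there is an angular cut. If $n_S$ is the expected number of
signal events before the cut, the mean of ${\cal E}$ is $\exp[-\mu n_S(\Pm+b)]$. This is at most
one in every TC model, for any signal strength. For the graviton, the mean of $\ln{\cal E}$ is
$\mu n_S(\frac27-b)+O(\mu^2)$, which is positive for small $\mu$. The test thus remains valid
and consistent, although it needs more events than estimated above.

\section{Conclusions}

We have extended the angular discrimination between TC and the RS graviton from an isolated
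tensor to an arbitrary spectrum. Helicity alone does not give this extension, and neither does
unitarity at fixed energy. Adding causality gives Eq.~(\ref{main}). For a narrow peak and
$r\leq3$ it leaves a gap between $\Pm\geq-1/40$ in TC and $\Pm=-2/7$ for the graviton. The spin
of the peak does not have to be determined first, and a few tens of background-free events
suffice to test the whole class.

The result has limits. It does not cover colored technifermions or sizable couplings to
transverse vector bosons. If such sources give a fraction $\phi'$ of the signal, the bound
weakens to $-(1-\phi')b-\phi'/2$. A graviton produced mainly by VBF falls inside the TC range
and cannot be identified in this way. For broad peaks the bound depends on the size of the
amplitude at complex energy. We have not included QCD radiation or detector effects. Finally,
we have not used crossing symmetry, which might strengthen the bound further.

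\appendix
\section{Matrix elements of $P_2$}

The Legendre recurrence is $c\,p_J=\alpha_{J+1}p_{J+1}+\alpha_Jp_{J-1}$, with
$\alpha_J=J/\sqrt{4J^2-1}$. Applying it twice gives
\begin{align}
D_J&\equiv D_{JJ}=\frac14+\frac{3}{4(2J-1)(2J+3)},\\
O_J&\equiv O_{J,J+2}=\frac{3(J+1)(J+2)}{2(2J+3)\sqrt{(2J+1)(2J+5)}} .
\end{align}
Thus $D_0=0$, $D_2=2/7$, and $D_J>1/4$ for $J\geq2$. With $j=2J+3$,
\begin{equation}
O_J^2=\frac9{64}\left[1+\frac{2j^2+1}{j^2(j^2-4)}\right].
\end{equation}
This decreases with $J$, starting from $O_0^2=1/5$ and $O_2^2=36/245$. At large $J$ we have
$D_J\to1/4$ and $O_J\to3/8$. So $\psi^T(D+O)\psi\to\frac14-\frac34=-\frac12$ for a long unit
vector whose components are equal in size and alternate in sign.

The matrix $D+O$ represents multiplication by $P_2$, so it lies between $-1/2$ and $1$. The sign
change $\psi_J\to(-1)^{J/2}\psi_J$ leaves $D$ unchanged and reverses $O$. Hence $D-O$ has the
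same spectrum as $D+O$, and $\beta(\zeta)$ is even. Equation~(\ref{spec}) now follows from
\begin{equation}
D+\zeta O=\tfrac12(1+\zeta)(D+O)+\tfrac12(1-\zeta)(D-O).
\end{equation}

For the lower bound in Eq.~(\ref{beta}), restrict $D+\zeta O$ to $J=0,2$. The smaller eigenvalue
of this $2\times2$ block is $\frac17-(\frac1{49}+\frac{\zeta^2}{5})^{1/2}$.

For the upper bound, note that $\frac{10}{7}O_J^2\leq D_{J+2}$ for every even $J$. This is an
equality at $J=0$, and for $J\geq2$ the left side is at most $72/343<1/4$. For real $\psi$,
therefore,
\begin{equation}
2|\zeta O_J\psi_J\psi_{J+2}|\leq\tfrac7{10}\zeta^2\psi_J^2+\tfrac{10}{7}O_J^2\psi_{J+2}^2
\leq\tfrac7{10}\zeta^2\psi_J^2+D_{J+2}\psi_{J+2}^2 .
\end{equation}
Summing over $J$ gives $\psi^T(D+\zeta O)\psi\geq-\frac7{10}\zeta^2\,\psi^T\psi$.

\begin{thebibliography}{99}

\bibitem{RS}
L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83}, 3370 (1999) [arXiv:hep-ph/9905221].

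\bibitem{ADPS}
K.~Agashe, H.~Davoudiasl, G.~Perez and A.~Soni, Phys.\ Rev.\ D {\bf 76}, 036006 (2007)
[arXiv:hep-ph/0701186].

\bibitem{Weinberg}
S.~Weinberg, Phys.\ Rev.\ D {\bf 19}, 1277 (1979).

\bibitem{Susskind}
L.~Susskind, Phys.\ Rev.\ D {\bf 20}, 2619 (1979).

\bibitem{AT}
O.~Antipin and K.~Tuominen, arXiv:0901.4243 [hep-ph].

\bibitem{Gao}
Y.~Gao, A.~V.~Gritsan, Z.~Guo, K.~Melnikov, M.~Schulze and N.~V.~Tran,
Phys.\ Rev.\ D {\bf 81}, 075022 (2010) [arXiv:1001.3396].

\bibitem{DeRujula}
A.~De R\'ujula, J.~Lykken, M.~Pierini, C.~Rogan and M.~Spiropulu,
Phys.\ Rev.\ D {\bf 82}, 013003 (2010) [arXiv:1001.5300].

\bibitem{Bolognesi}
S.~Bolognesi {\it et al.}, Phys.\ Rev.\ D {\bf 86}, 095031 (2012) [arXiv:1208.4018].

\bibitem{HLM}
K.~Hagiwara, Q.~Li and K.~Mawatari, JHEP {\bf 0907}, 101 (2009) [arXiv:0905.4314].

\bibitem{FRZ}
J.~Frank, M.~Rauch and D.~Zeppenfeld, Phys.\ Rev.\ D {\bf 87}, 055020 (2013) [arXiv:1211.3658].

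\bibitem{Das}
G.~Das, C.~Degrande, V.~Hirschi, F.~Maltoni and H.-S.~Shao, arXiv:1605.09359 [hep-ph].

\bibitem{AKR}
A.~Alboteanu, W.~Kilian and J.~Reuter, JHEP {\bf 0811}, 010 (2008) [arXiv:0806.4145].

\bibitem{KORS}
W.~Kilian, T.~Ohl, J.~Reuter and M.~Sekulla, Phys.\ Rev.\ D {\bf 93}, 036004 (2016)
[arXiv:1511.00022].

\bibitem{Fok}
R.~Fok, C.~Guimar\~aes, R.~Lewis and V.~Sanz, JHEP {\bf 1212}, 062 (2012) [arXiv:1203.2917].

\bibitem{LYR}
A.~Le Yaouanc and F.~Richard, arXiv:2610.05889.

\bibitem{CM}
H.~Cornille and A.~Martin, Nucl.\ Phys.\ B {\bf 115}, 163 (1976).

\bibitem{Mahoux}
G.~Mahoux, Phys.\ Lett.\ B {\bf 65}, 139 (1976).

\bibitem{FW}
F.~L.~Friedman and V.~F.~Weisskopf, in {\it Niels Bohr and the Development of Physics},
edited by W.~Pauli (Pergamon, London, 1955).

\bibitem{Dawson}
S.~Dawson, Nucl.\ Phys.\ B {\bf 249}, 42 (1985).

\bibitem{CG}
M.~S.~Chanowitz and M.~K.~Gaillard, Nucl.\ Phys.\ B {\bf 261}, 379 (1985).

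\bibitem{Mandelstam}
S.~Mandelstam, Phys.\ Rev.\ {\bf 112}, 1344 (1958).

\bibitem{Ransford}
T.~Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995).

\bibitem{GHK}
P.~Gr\"unwald, R.~de Heide and W.~Koolen, ``Safe testing,'' arXiv:1906.07801.

\bibitem{CT}
T.~M.~Cover and J.~A.~Thomas, {\it Elements of Information Theory}, 2nd ed.\ (Wiley, 2006).

\end{thebibliography}
\end{document}
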